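\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gb}{\mathbb G}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightsquigarrow}
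\newcommand{\diff}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\sbl}{{\mathrm s}}
\newcommand{\cbl}{{\mathrm c}}
\newcommand{\mbl}{{\mathrm m}}

\begin{document}

\title{Sharp Validity and Second-Order Accuracy\\ of the Circular Block Maxima Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Empirical means of sliding block maxima of size $r$, taken from a time series of length $n$, can be bootstrapped by resampling circular block maxima formed on stretches of length $kr$. B\"ucher and Staud proved consistency of this method for fixed integers $k\ge2$, under a domain-of-attraction condition and further assumptions on moments and mixing rates. We prove consistency for all sequences $2\le k=o(n/r)$, without a domain-of-attraction condition, under uniform square integrability and a single integral condition that links the mixing rate to the tails. That condition is shown to be sharp for every prescribed mixing rate, tail envelope and block size sequence. We then determine the accuracy of the method. Under fast mixing and eight moments, its studentized version is second-order correct for $k\ge3$, and in general it is not for $k<3$. If the blocks are not too short, the error is of order $r/n$, which no method can improve. No Cram\'er condition is needed, so that exceedance probabilities are covered.
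\end{abstract}

\noindent\textit{Keywords.} Bootstrap Consistency; Edgeworth Expansion; Extreme Value Statistics; Sliding and Circular Block Maxima; Strong Mixing.

\smallskip
\noindent\textit{MSC subject classifications.} Primary 62F40, 62G32; Secondary 62E20.

\tableofcontents

\section{Introduction}

Many questions about extreme events concern the law of the componentwise maximum of $r$ successive observations from a stationary time series. The expected annual maximum of daily precipitation and the probability that a given level is exceeded within a year are typical examples. From $n$ observations, such parameters may be estimated by averaging over the $m=n/r$ disjoint blocks of size $r$. Averaging over all sliding blocks reduces the asymptotic variance \citep{BucSeg18,ZouVolBuc21,BucZan23}, but makes the estimation error harder to assess.

\citet{BucSta24} resolved this difficulty by the circular block maxima bootstrap. The sample is cut into stretches of length $kr$, each stretch is closed to a circle, sliding maxima are taken around each circle, and the circles are resampled. Their main result, Theorem~4.1, states that the Kolmogorov distance between the bootstrap law and the law of the sliding blocks estimation error is $o_\Prob(1)$. It is proved for a fixed integer $k\ge2$, continuous margins in a max-domain of attraction, almost everywhere continuous functions with $2+\nu$ moments, and strong mixing coefficients that satisfy, among other things, $m^{1+\omega}\alpha(r)\to0$ for some $\omega>2/\nu$.

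The goal of this paper is to find out when the method works and how accurate it is. Regarding the first question, Theorem~\ref{theo:boot} removes the extreme value assumption and the extra moments, and it admits all $2\le k=o(m)$. In the univariate or absolutely regular case, it also removes the continuity assumption. For bounded functions, the mixing rate requirement becomes
\[
\sum_{1\le j\le\sqrt m}\alpha(jr)\to0.
\]
Theorem~\ref{theo:sharp} shows that this condition and its version for unbounded functions are sharp. Regarding the second question, Theorem~\ref{theo:second} provides Edgeworth expansions for the studentized sliding mean and for its circular bootstrap. They agree to second order when $k\ge3$. If $r$ is not too small, the bootstrap error is then $O_\Prob(1/m)$, the classical rate for $m$ independent observations with a smooth law \citep{Hal92}. Proposition~\ref{prop:example} shows that the thresholds $k=2$ and $k=3$ and the rate $1/m$ are optimal.

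Bootstrap theory for block maxima is scarce: besides \citet{BucSta24}, we know of \citet{DehZho24} for disjoint maxima of independent data, and of no result on rates. Our mixing condition and the truncation used with it are modelled on \citet{DouMasRio94} and \citet{Rio95}. Higher-order theory for general time series \citep{GotHip83,GotKun96,Lah10} rests on a conditional Cram\'er condition and, for the block bootstrap, on a diverging block length; see \citet{JirWuZha21} for alternatives to that condition and \citet{JirWu26} for recent Berry--Esseen bounds under studentization. In our setting, a Cram\'er-type bound can be proved and need not be assumed. The reason is that shifting a large observation in time changes the sliding mean in many small, equal steps. At low frequencies we use a factorization in the spirit of \citet{Hei82}.

The paper is organized as follows. Section~\ref{sec:pre} contains notation and assumptions, and Section~\ref{sec:circ} compares the circular sample with the sliding one. The main results are stated in Section~\ref{sec:boot} and applied to exceedance probabilities in Section~\ref{sec:appl}. Section~\ref{sec:concl} concludes. Proofs are given in Appendix~\ref{sec:proofs}, based on auxiliary results in Appendix~\ref{sec:aux}. We write $\weak$ for weak convergence, $d_{BL}$ and $d_K$ for the bounded Lipschitz and the Kolmogorov metric, and $\Phi$ and $\phi$ for the standard normal distribution function and density.

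\section{Mathematical preliminaries}\label{sec:pre}

\subsection{Empirical means of sliding and circular block maxima}

Let $(X_t)_{t\in\Z}$ be a strictly stationary time series in $\R^d$, whose law may depend on $n$. Maxima of vectors and inequalities between them are understood componentwise. Put $[a:b]=\{a,\dots,b\}$ and $M(I)=\max_{t\in I}X_t$. Let $r=r_n$ be the block size and $m=n/r$. Following \citet{BucSta24}, we suppose that $\Xc_n=(X_1,\dots,X_{n+r-1})$ is observed, so that the sliding block maxima $M_s^{[\sbl]}=M([s:s+r-1])$ are available for $s\in[1:n]$. Their common law is denoted by $P_r$.

Let $k=k_n\ge1$ be a real number such that $L=kr$ is an integer. Put $N=\lfloor n/L\rfloor$ and $I_i=[(i-1)L+1:iL]$. For $s\in I_i$, the circular block maximum $M_s^{[\cbl]}$ is the maximum over the window $s,\dots,s+r-1$, with indices reduced modulo $L$ to lie in $I_i$. A window is said to \emph{wrap} if such a reduction takes place. Define
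\[
\Prob_n^{[\sbl]}=\frac1n\sum_{s=1}^n\delta_{M_s^{[\sbl]}},\qquad
\Prob_n^{[\cbl]}=\frac1{NL}\sum_{s=1}^{NL}\delta_{M_s^{[\cbl]}},\qquad
\bar\Gb_n^{[\mbl]}=\sqrt m\big(\Prob_n^{[\mbl]}-\Exp\Prob_n^{[\mbl]}\big),\quad\mbl\in\{\sbl,\cbl\}.
\]
We evaluate these at a measurable function $h=h_n:\R^d\to\R^q$, into which any standardization of the maxima is absorbed. Finally, let
\[
D_i=\frac1r\sum_{s\in I_i}h(M_s^{[\cbl]}),\qquad
\Sigma_n=\frac1r\sum_{|t|<r}\Cov\big(h(M_0^{[\sbl]}),h(M_t^{[\sbl]})\big).
\]

\subsection{Basic model assumptions}

Let $\alpha(t)\le\beta(t)$ be the strong mixing and the absolute regularity coefficient between $\sigma(X_s:s\le0)$ and $\sigma(X_s:s\ge t)$; see \citet{Dou94}.

\begin{condition}[Block size and mixing]\label{cond:mix}
We have $r\to\infty$ and $r=o(n)$, and there are positive integers $\ell=\ell_n=o(r)$ with $\alpha(\ell)\to0$.
\end{condition}

For a series not depending on $n$, the last requirement only says that it is strongly mixing. For $k\ge2$, let $\bar P_n$ be the average of the laws of $M_s^{[\cbl]}$ over $s\in[L-2r+1:L]$. This range contains all wrapping windows of $I_1$, and $P_r\le2\bar P_n$. For $u\in(0,1)$, put
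\[
Q_n(u)=\inf\{x:\bar P_n(1+\|h_n\|>x)\le u\},\qquad
\varrho_n(u)=\#\{j\ge1:\alpha(jr)>u\}.
\]
A \emph{grid of size $g$} is a product of $d$ partitions of $\R$ into at most $g$ intervals each.

\begin{condition}[Integrability and regularity]\label{cond:int}
We have $\lim_{x\downarrow0}\limsup_n\int_0^xQ_n^2(u)\diff u=0$, that is, $\|h_n\|^2$ is asymptotically uniformly integrable under $\bar P_n$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(i)] $d=1$;
\item[(ii)] $\beta(\ell)\to0$;
\item[(iii)] for each $\eta>0$ there is $g$ such that, for all large $n$ and a suitable grid of size $g$, the cells on which $h_n$ oscillates by more than $\eta$ have total $P_r$-probability at most $\eta$.
\end{enumerate}
\end{condition}

\begin{condition}[Mixing rate and tails]\label{cond:rate}
We have
\[
\iota_n:=\int_0^1\min\big\{\varrho_n(u)Q_n^2(u),\ \sqrt m\,Q_n(u)\big\}\diff u\to0.
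\]
\end{condition}

The last condition is used only for rates of convergence. A sequence is called \emph{negligible} if it is $O(m^{-C})$ for every $C>0$.

\begin{condition}[Second-order setting]\label{cond:second}
Condition~\ref{cond:mix} holds, $\beta(\ell)$ is negligible, $k\ge2$ is bounded and $q=1$. Moreover, $\liminf_n\Var h_n(M_0^{[\sbl]})>0$, and $h_n$ is bounded in $L^p(\bar P_n)$ for some $p\in[8,\infty]$.
\end{condition}

For a geometrically $\beta$-mixing series, a suitable $\ell$ exists as soon as $r/\log m\to\infty$.

\section{The circular block maxima sample}\label{sec:circ}

For independent observations, the law of the circular sample on $I_1$ is invariant under rotations. This remains approximately true under mixing, and this fact takes the place of the extreme value limit in our arguments. Identify $I_1$ with $\Z/L\Z$. For a measurable map $\pi_n$ on $\R^d$, let $\Delta_n(\pi_n)$ be the largest total variation distance, over $a,s_1,s_2,s_3\in\Z/L\Z$, between the laws of $(\pi_n(M_{s_j}^{[\cbl]}))_{j\le3}$ and $(\pi_n(M_{s_j+a}^{[\cbl]}))_{j\le3}$.

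\begin{proposition}[Approximate rotation invariance]\label{prop:rot}
Under Condition~\ref{cond:mix}, we have $\Delta_n(\pi_n)\to0$ in each of the following cases: (i) $d=1$ and $\pi_n$ takes a bounded number of values; (ii) $\beta(\ell)\to0$; (iii) $\pi_n$ is constant on the cells of a grid of bounded size. If $\beta(\ell)$ is negligible, then $\Delta_n(\mathrm{id})=O(\eps_n)$, where $\eps_n=\ell/r+1/m$.
\end{proposition}

If $k\ge j$, any $j$ windows can be rotated to a position in which none of them wraps. Circular and sliding sums should then have the same $j$th cumulant per unit length. To state this for $j=3$, call a triple of integers \emph{connected} if, after sorting, both gaps are smaller than $r$. For $q=1$, let $\mu_n=P_rh$ and $Y_s=h(M_s^{[\sbl]})-\mu_n$, and put
\[
\sigma_\sbl^2=\Sigma_n,\quad
\kappa_\sbl=\frac1{r^2}\sum_{(0,t,u)\text{ connected}}\Exp[Y_0Y_tY_u],\qquad
\sigma_\cbl^2=\frac{\Var D_1}k,\quad
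\kappa_\cbl=\frac{\Exp(D_1-\Exp D_1)^3}k.
\]

\begin{proposition}[Matching of cumulants]\label{prop:cum}
(a) Under Conditions~\ref{cond:mix} and~\ref{cond:int}, for bounded $k\ge2$, we have $k^{-1}\Cov(D_1)-\Sigma_n\to0$ and $\Cov(D_1,D_2)\to0$.

(b) Under Condition~\ref{cond:second}, we have $\sigma_\cbl^2-\sigma_\sbl^2=O(\eps_n^{1-2/p})$ and, if $k\ge3$, also $\kappa_\cbl-\kappa_\sbl=O(\eps_n^{1-3/p})$. For independent observations, both bounds can be replaced by zero.
\end{proposition}

The sequence $\Sigma_n$ is bounded under Condition~\ref{cond:int}, but it need not converge.

\begin{theorem}\label{theo:clt}
Suppose that Conditions~\ref{cond:mix}--\ref{cond:rate} are met and that $2\le k=o(m)$. Along every subsequence on which $\Sigma_n\to\Sigma$, we have $\bar\Gb_n^{[\mbl]}h\weak\Nc_q(0,\Sigma)$ for $\mbl\in\{\sbl,\cbl\}$.
\end{theorem}

\section{Bootstrapping block maxima estimators}\label{sec:boot}

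Given $\Xc_n$, draw $D_1^*,\dots,D_N^*$ with replacement from $D_1,\dots,D_N$, and let $\bar D^*$ and $\bar D$ be the respective averages. The bootstrap process of \citet{BucSta24} is then
\[
\hat\Gb_n^{[\cbl],*}h=\sqrt m\,(\bar D^*-\bar D)/k.
\]

\subsection{Consistency}

\begin{theorem}[Validity of the circular bootstrap]\label{theo:boot}
Suppose that Conditions~\ref{cond:mix}--\ref{cond:rate} are met and that $2\le k=o(m)$. Then $\Cov(\hat\Gb_n^{[\cbl],*}h\mid\Xc_n)=\Sigma_n+o_\Prob(1)$ and, for $\mbl\in\{\sbl,\cbl\}$,
\begin{equation}\label{eq:cons}
d_{BL}\Big(\Lc\big(\hat\Gb_n^{[\cbl],*}h\mid\Xc_n\big),\Lc\big(\bar\Gb_n^{[\mbl]}h\big)\Big)=o_\Prob(1).
\end{equation}
If the diagonal entries of $\Sigma_n$ stay away from zero, then $d_{BL}$ may be replaced by $d_K$.
\end{theorem}

\begin{remark}[Comparison with the earlier result]
Theorem~\ref{theo:boot} contains Theorem~4.1 of \citet{BucSta24}. We read the latter with two provisos on which its proof relies: the limiting variances are positive, and the function is continuous almost everywhere with respect to the extreme value limit. Weak convergence of the standardized maxima then gives Condition~\ref{cond:int}(iii), by means of a fine grid on a large box. Their moment condition gives uniform integrability. Their Condition~2.2(b) includes $m\alpha(\ell)\to0$, whence
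\[
\iota_n\le\sqrt m\int_0^{\alpha(r)}Q_n\le\{m\alpha(r)\}^{1/2}\|Q_n\|_2\to0.
\]
Their assertions on centering at the limit law follow from their bias conditions as before.

To quantify the gain, let $\alpha(t)\asymp t^{-\gamma}$ and let $h_n$ be bounded in $L^p(\bar P_n)$, where $2<p\le\infty$. Put $\vartheta=(1-1/p)/(1/\gamma+1/p)$. Splitting $\iota_n$ at the point where $u^{-1/\gamma-1/p}=\sqrt{nr}$ shows that Condition~\ref{cond:rate} holds for \emph{every} $r\to\infty$ if $\vartheta>1$, for $r\gg\log n$ if $\vartheta=1$, and for $r\gg n^{(1-\vartheta)/(1+\vartheta)}$ if $\vartheta<1$. The earlier conditions force $r\gg n^{1/(1+\gamma)}$ even for bounded functions.
\end{remark}

The range of $k$ cannot be enlarged. The bootstrap law has an atom of mass at least $N^{-N}$, so $k=o(m)$ is needed for a nondegenerate normal limit; the case $k<2$ is treated in Section~\ref{sec:appl}. The next result shows that Condition~\ref{cond:rate} cannot be weakened either, even for absolutely regular series in a max-domain of attraction.

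\begin{theorem}[Sharpness of the mixing condition]\label{theo:sharp}
Let $\bar\beta:\N\to(0,1)$ be nonincreasing with limit zero, and let $Q:(0,1)\to[1,\infty)$ be nonincreasing and square integrable. There is a univariate stationary series, not depending on $n$, with continuous margins, $\beta(t)\le\bar\beta(t)$ and $M([1:r])/r$ converging to a Fr\'echet law, which has the following property. For every $r\to\infty$ with $r=o(n)$ and every bounded $k\ge2$, there are $h_n:\R\to\R^2$ with $Q_n\le4Q$ such that \eqref{eq:cons} holds for $\mbl=\sbl$ if and only if Condition~\ref{cond:rate} holds with $(\bar\beta,Q)$ in place of $(\alpha,Q_n)$.
\end{theorem}

\subsection{Second-order accuracy}

Let $q=1$ and $\hat\mu_n=\Prob_n^{[\sbl]}h$. We studentize the sliding mean by
\[
\hat\sigma_n^2=\frac1{nr}\sum_{\substack{s,t\in[1:n]\\|s-t|<2r}}\{h(M_s^{[\sbl]})-\hat\mu_n\}\{h(M_t^{[\sbl]})-\hat\mu_n\},
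\]
and the bootstrap mean as one would for independent data:
\[
T_n=\frac{\sqrt m(\hat\mu_n-\mu_n)}{\hat\sigma_n},\qquad
T_n^*=\frac{\sqrt N(\bar D^*-\bar D)}{\{N^{-1}\sum_{i=1}^N(D_i^*-\bar D^*)^2\}^{1/2}}.
\]
Either statistic is set to zero if its variance estimate is not positive. Lags below $r$ would suffice for estimating the variance. We include lags up to $2r$ so that every connected triple contributes to the covariance of $\hat\mu_n$ and $\hat\sigma_n^2$. Write $\lambda_\mbl=\kappa_\mbl/\sigma_\mbl^3$ and
\[
\Psi_n^{[\mbl]}(x)=\Phi(x)+\frac{\lambda_\mbl}{6\sqrt m}(2x^2+1)\phi(x),\qquad
\delta_n=\frac1m+\frac\ell{r\sqrt m}.
\]

\begin{theorem}[Accuracy of the circular bootstrap]\label{theo:second}
Under Condition~\ref{cond:second}, the variances $\sigma_\sbl^2$ and $\sigma_\cbl^2$ stay away from zero, and
\begin{align}
\sup_x\big|\Prob(T_n\le x)-\Psi_n^{[\sbl]}(x)\big|&=O(\delta_n),\label{eq:ees}\\
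\sup_x\big|\Prob(T_n^*\le x\mid\Xc_n)-\Psi_n^{[\cbl]}(x)\big|&=O_\Prob(\delta_n).\label{eq:eec}
\end{align}
If $k\ge3$, then
\begin{equation}\label{eq:second}
d_K\big(\Lc(T_n^*\mid\Xc_n),\Lc(T_n)\big)
=O_\Prob\Big(\frac1m+\frac{(\ell/r)^{1-3/p}}{\sqrt m}\Big)=o_\Prob(m^{-1/2}).
\end{equation}
Without studentization we have, for $k\ge2$,
\begin{equation}\label{eq:plain}
d_K\big(\Lc(\hat\Gb_n^{[\cbl],*}h\mid\Xc_n),\Lc(\bar\Gb_n^{[\sbl]}h)\big)=O_\Prob\big(m^{-1/2}+(\ell/r)^{1-2/p}\big).
\end{equation}
\end{theorem}

Suppose that the series is geometrically $\beta$-mixing and that $r\ge m$, as is the case for annual maxima of daily records. With $\ell=\lceil\log^2m\rceil$, the bound in \eqref{eq:second} is then $O_\Prob(1/m)$ and the one in \eqref{eq:plain} is $O_\Prob(m^{-1/2})$, for every $p\ge8$.

\section{Application: bootstrapping exceedance probabilities}\label{sec:appl}

Let $h_n(x)=\one(x\le x_n)$, so that $1-\mu_n$ is the probability of an exceedance of $x_n$ within a block. Suppose that $\mu_n$ stays away from $0$ and $1$. The standardized disjoint blocks estimator lives on a lattice with span of order $m^{-1/2}$, the classical obstacle to second-order correctness \citep{Sin81}. For sliding blocks, Theorem~\ref{theo:second} applies with $p=\infty$. Under geometric $\beta$-mixing, it gives the error $O_\Prob(1/m)$ for $k=3$ and $r\ge\sqrt m\log^2m$. The same example shows that the thresholds and rates found above are optimal.

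\begin{proposition}\label{prop:example}
Let the $X_t$ be independent and real-valued with $\Prob(X_t\le x_n)=e^{-\tau/r}$, where $\tau>0$. Let $r\to\infty$, $r=o(n)$ and $k\to k_0$.
\begin{enumerate}
\item[(a)] If $k_0<2$, then \eqref{eq:cons} fails for $\mbl=\sbl$.
\item[(b)] If $k\ge2$ and $k_0<3$, then $\sqrt m\,d_K(\Lc(T_n^*\mid\Xc_n),\Lc(T_n))$ converges in probability to a positive constant.
\item[(c)] Let $X_t\in\{0,1\}$, $x_n=0$ and $r\ge\sqrt m$. There are $\tau_0,A>0$ such that all estimators $\hat\Lc_n$ based on $\Xc_n$ satisfy
\[
\liminf_{n\to\infty}\ \max_{\tau\in\{\tau_0,\,\tau_0+A/\sqrt m\}}\Prob_\tau\big\{d_K(\hat\Lc_n,\Lc_\tau(T_n))\ge1/m\big\}>0.
\]
The same holds with $\bar\Gb_n^{[\sbl]}h$ and $m^{-1/2}$ in place of $T_n$ and $1/m$.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:concl}

The circular bootstrap owes its validity to approximate rotation invariance, and no extreme value limit is needed. Circles of length $2r$ reproduce the variance of the sliding mean, and circles of length $3r$ also reproduce its skewness. Some questions remain open. The moment and mixing requirements in Condition~\ref{cond:second} are not claimed to be minimal. Moreover, our second-order results concern empirical means. It would be useful to extend them to maximum likelihood estimators, for which \citet{BucSta24} observed undercoverage of basic bootstrap intervals.

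\appendix
\section{Proofs}\label{sec:proofs}

We use the following standard facts. If $U$ and $V$ are real variables with strong mixing coefficient $\alpha$, and $Q_U$ is the upper quantile function of $|U|$, then \citep{Rio93}
\begin{equation}\label{eq:rio}
|\Cov(U,V)|\le4\int_0^\alpha Q_UQ_V.
\end{equation}
Next, consider $j+1$ stretches of the series at mutual distance at least $t$. Their joint law is within $j\beta(t)$ of the product of their laws, in total variation. For functions of the stretches with modulus at most one, the expected product is within $16j\alpha(t)$ of the product of the expectations, and for indicators it is within $j\alpha(t)$; see \citet{Dou94}. To \emph{delete} an observation means to replace it by $(-\infty,\dots,-\infty)$.

\begin{proof}[Proof of Proposition~\ref{prop:rot}]
We compare the circular maxima of $(X_1,\dots,X_L)$ with those of $(X_{a+1},\dots,X_L,X_1,\dots,X_a)$. Split each vector into its first $L-a$ and its last $a$ entries, and delete the last $\ell$ entries of both pieces (all entries, if a piece is shorter). Every window retains $r/4$ consecutive entries of one piece. By Lemma~\ref{lem:trim}, the deletion changes one of the three maxima with probability $o(1)$, and with probability $O(\eps_n)$ if $\beta(\ell)$ is negligible.

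For either vector, two stretches of the series at distance at least $\ell$ remain. Let $A_j$ and $B_j$ be the maxima of the $j$th window over the first and the second of them. By stationarity, the law of $A=(A_j)_{j\le3}$ is the same for both vectors, and so is the law of $B=(B_j)_{j\le3}$. The law of $(A,B)$ is within $\beta(\ell)$ of the product law. This proves (ii) and the last assertion.

If a function of $A$ and a function of $B$ take a bounded number of values, their joint law is within $O(\alpha(\ell))$ of the product law. This proves (iii), because the cells of $A_j$ and $B_j$ determine the cell of $A_j\vee B_j$.

For (i), fix $g$. Using quantiles, partition $[-\infty,\infty)$ into $O(g)$ singletons and open intervals such that each of the intervals has probability at most $1/g$ under the law of each $A_j$. The cells and the $\pi_n$-values of $A_j$ and $B_j$ determine $\pi_n(A_j\vee B_j)$, unless $A_j$ and $B_j$ lie in the same open interval. This exception has probability at most $1/g+O(\alpha(\ell))$. Let $n\to\infty$ and then $g\to\infty$.
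\end{proof}

In the next three proofs it suffices to treat linear combinations of the coordinates of $h$, so we take $q=1$. Note that, by \eqref{eq:rio}, uniform integrability and $\ell=o(r)$,
\begin{equation}\label{eq:far}
\frac1r\sum_{r\le t\le Cr}|\Exp[Y_0Y_t]|\to0\qquad\text{for every fixed }C.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cum}]
(a) In case (iii) of Condition~\ref{cond:int}, the exceptional cells have $\bar P_n$-probability at most $\eta+o(1)$, by Proposition~\ref{prop:rot}(iii). Hence, in all three cases, truncation and discretization approximate $h_n$ in $L^2(\bar P_n)$, uniformly for large $n$, by uniformly bounded functions $\pi_n$ with $\Delta_n(\pi_n)\to0$. By the Cauchy--Schwarz inequality we may assume that $h_n=\pi_n$.

Two windows whose starting points have circular distance $j\le L/2$ can be rotated so as to start at $1$ and $1+j$. Since $L\ge2r$, neither of them then wraps. The corresponding covariance is therefore $\Exp[Y_0Y_j]+o(1)$, uniformly. Summation and \eqref{eq:far} give the first assertion. For the second, delete the last $\ell$ observations of $I_1$. This changes $D_1$ by $o(1)$ in $L^1$, by Lemma~\ref{lem:trim}, and the covariance becomes $O(\alpha(\ell))$.

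(b) Let $k\ge3$. Three starting points divide the circle into three gaps, the largest of which is at least $r$. Rotate so that the point following a largest gap becomes $1$. Then no window wraps, and we call the resulting triple of integers the unrolled triple. Put $c_s=\|h(M_s^{[\cbl]})-\mu_n\|_p$. By a maximal coupling and H\"older's inequality, $\Exp\prod_{j\le3}\{h(M_{s_j}^{[\cbl]})-\mu_n\}$ differs from the third moment of the $Y$'s at the unrolled triple by $O(\eps_n^{1-3/p})(1+c_{s_1}c_{s_2}c_{s_3})$. The average of the $c_s$ is bounded.

A triple of integers with a gap of at least $r+\ell$ has a negligible third moment, by \eqref{eq:rio}. Among the remaining unrolled triples, $O(r^2\ell)$ are not connected. Finally, $(s,t,u)\mapsto(s,s+t,s+u)$ is a bijection from the set of $s\in\Z/L\Z$ and connected $(0,t,u)$ onto the circular triples whose unrolled version is connected. Indeed, a connected triple spans at most $2r-2$, so the remaining gap exceeds $r$ and is the unique largest one. Altogether,
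\[
\Exp(D_1-k\mu_n)^3=k\kappa_\sbl+O(\eps_n^{1-3/p}).
\]
The same argument with one and two windows gives $\Exp D_1-k\mu_n=O(\eps_n^{1-1/p})$ and $\Exp(D_1-k\mu_n)^2=k\sigma_\sbl^2+O(\eps_n^{1-2/p})$ for $k\ge2$. The assertions follow. For independent observations, all error terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:clt}]
Passing to subsequences, we may assume that $k$ converges in $[2,\infty]$. Lemma~\ref{lem:clt} applies to the sliding block sums
\begin{equation}\label{eq:xi}
\xi_j=\frac1r\sum_{s=2(j-1)r+1}^{2jr}Y_s,
\end{equation}
and $\Exp\xi_0^2+2\Exp\xi_0\xi_1\to2\Sigma$ by \eqref{eq:far}. Since $\bar\Gb_n^{[\sbl]}h=m^{-1/2}\sum_{1\le j\le m/2}\xi_j+o_\Prob(1)$, the assertion for $\mbl=\sbl$ follows. If $k$ is bounded, the lemma also applies to $D_i-\Exp D_i$, and Proposition~\ref{prop:cum}(a) gives the assertion for $\mbl=\cbl$.

Let $k\to\infty$. Then $D_i-\Exp D_i=r^{-1}\sum_{s\in I_i}Y_s+\zeta_i^{[\cbl]}-\zeta_i^{[\sbl]}$, where $\zeta_i^{[\mbl]}$ is the centered version of $r^{-1}\sum_{s=iL-r+2}^{iL}h(M_s^{[\mbl]})$. Lemma~\ref{lem:clt} applies to both sequences $(\zeta_i^{[\mbl]})_i$. By \eqref{eq:l1} below, $m^{-1/2}\Exp|\sum_{i=1}^N\zeta_i^{[\mbl]}|\lesssim(N/m)^{1/2}+o(1)\to0$. As $NL/n\to1$, the sliding case completes the proof.
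\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:boot}]
We may assume that $\Sigma_n\to\Sigma$ and that $k$ converges in $[2,\infty]$. We will show that $E_i=(D_i-\Exp D_i)/\sqrt k$ satisfies
\begin{equation}\label{eq:three}
\frac1N\sum_{i=1}^NE_i\to0,\qquad\frac1N\sum_{i=1}^NE_i^2\to\Sigma,\qquad\max_{i\le N}\frac{|E_i|}{\sqrt N}\to0
\end{equation}
in probability. Since $Nk/m\to1$, the bootstrap variance then tends to $\Sigma$. By Lindeberg's theorem, applied conditionally, the bootstrap law tends to $\Nc(0,\Sigma)$ in probability. Theorem~\ref{theo:clt} yields \eqref{eq:cons}. The assertion on $d_K$ follows because a normal law with positive marginal variances has a continuous distribution function.

By truncation and Chebyshev's inequality, \eqref{eq:three} holds for any centered, identically distributed variables $E_i$ with the following properties: $E_1^2$ is uniformly integrable, $\Exp E_1^2\to\Sigma$, and $\sup_{|i-j|\ge2}|\Cov(f(E_i),f(E_j))|\to0$ for all bounded Lipschitz $f$. If $k$ is bounded, these properties follow from Proposition~\ref{prop:cum}(a) and Conditions~\ref{cond:mix} and~\ref{cond:int}. Note that Condition~\ref{cond:rate} is not used for the bootstrap limit in this case.

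Let $k\to\infty$, and decompose the variables in \eqref{eq:xi} as $\xi_j'+\xi_j''$ according to Lemma~\ref{lem:clt}(a). Each $I_i$ contains the summation ranges of $\lfloor k/2\rfloor-1$ consecutive $\xi_j$. Let $E_i'$ and $E_i''$ be the corresponding sums of the $\xi_j'$ and of the $\xi_j''$, divided by $\sqrt k$. By the lemma, $\Exp|E_1''|\to0$, $\Exp(E_1')^2\to\Sigma$ and $E_1'\weak\Nc(0,\Sigma)$. Hence $(E_1')^2$ is uniformly integrable. The covariance property holds for $E_i'+E_i''$ by mixing, and thus for $E_i'$. So the $E_i'$ satisfy \eqref{eq:three}. Finally,
\[
\frac1N\sum_{i=1}^N(E_i-E_i')^2\le\frac2{Nk}\Big(\sum_{1\le j\le m/2}|\xi_j''|\Big)^2+O_\Prob(1/k)=o_\Prob(1),
\]
which transfers \eqref{eq:three} to the $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
\emph{Construction.} Let $T(u)=\#\{t\ge1:\bar\beta(t)>u\}$. Let $\Pi$ be a Poisson process on $\Z\times(0,\bar\beta(1))$ with intensity $\mathrm du/(2T(u))$ on each line. A point $(t,u)$ stands for the interval $[t:t+T(u)-1]$ with mark $u$. The marks of the intervals covering a given time have intensity $\mathrm du/2$. Put $X_t=u-1$ if $u$ is the smallest mark covering $t$. If $t$ is not covered, let $X_t$ be the $t$th term of an independent i.i.d.\ standard Fr\'echet sequence.

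The expected number of intervals covering both $0$ and $t$ is at most $\bar\beta(t)/2$. Resampling them makes the future independent of the past, so $\beta(t)\le\bar\beta(t)$. By the ergodic theorem, the uncovered times have density $\tau=e^{-\bar\beta(1)/2}$. Thus $\Prob(M([1:r])\le rx)\to e^{-\tau/x}$ for $x>0$.

Write $M_s=M_s^{[\sbl]}$, $f_n(x)=\one(x\le r)$ and $g(x)=Q(1+x)\one(-1<x<0)$, and let $h_n=(f_n,f_n+g)$. The value of $g$ at the maximum of any window exceeds $Q(u)$ only if the first point of the window is covered by a mark below $u$. Hence $Q_n\le4Q$, and the `if' part follows from Theorem~\ref{theo:boot}. Moreover, $\Prob(M_0<0)\to0$ and $\Exp g(M_0)^2\to0$. All four entries of $\Sigma_n$ therefore tend to $2e^{-2\tau}\int_0^1(e^{\tau x}-1)\diff x$. By the previous proof, the bootstrap law tends to the corresponding normal law. Thus \eqref{eq:cons} implies
\begin{equation}\label{eq:conc}
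F-\Exp F=o_\Prob(1),\qquad\text{where }F=F(\Pi)=(nr)^{-1/2}\sum_{s=1}^ng(M_s).
\end{equation}
Note that adding intervals cannot decrease any $g(M_s)$.

Suppose that \eqref{eq:conc} holds but that the integral condition fails. Let $y(u)=T(u)Q(u)/\sqrt{nr}$, and let $\nu(\mathrm du)=n\diff u/T(u)$ on $(0,\bar\beta(2r))$, the set where $T\ge2r$. The counterpart of $\varrho_n$ is $\lfloor T/r\rfloor$, and $\int_0^{\bar\beta(r)}Q^2\to0$. So, along a subsequence,
\begin{equation}\label{eq:lower}
\int\min(y^2,y)\diff\nu=\int_0^{\bar\beta(2r)}\min(TQ^2/r,\sqrt m\,Q)\ge c>0.
\end{equation}
Put $V=\int\min(y^2,1)\diff\nu$. Along a further subsequence, one of two cases occurs.

\emph{Case 1: $V$ stays away from zero.} Let $\Pi'$ be an independent Poisson process on $[1:\lfloor n/2\rfloor]\times(0,\bar\beta(2r))$ whose intensity is that of $\Pi$ multiplied by $\min(1,1/V)\min(y,1)$. The likelihood ratio of $\Pi+\Pi'$ with respect to $\Pi$ has second moment at most $\exp\{V\min(1,1/V)^2\}\le e$. By \eqref{eq:conc} and the Cauchy--Schwarz inequality, $F(\Pi+\Pi')-F(\Pi)=o_\Prob(1)$.

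Assign to each $(t,u)\in\Pi'$ the first $\lceil T(u)\min(1,1/y(u))/2\rceil$ times in its interval. These times lie in $[1:n]$, and the windows starting there lie in the interval. Call an assigned time $s$ free if $M_s(\Pi)>0$ and $s$ is assigned to no other point. Let $G'=\sum_{(t,u)\in\Pi'}\min(y(u),1)/2$, and let $G$ be the same sum with each term multiplied by the fraction of its times that are free. Then $F(\Pi+\Pi')-F(\Pi)\ge G$ and $G\le G'$. By Mecke's formula \citep[Theorem~4.1]{LasPen17}, $\Exp G\ge e^{-1}\Prob(M_0>0)\Exp G'$. Moreover, $\Exp G'\asymp\min(V,1)$ and $\Var G'\le\Exp G'$. By the Paley--Zygmund inequality, $G$ is not $o_\Prob(1)$, a contradiction.

\emph{Case 2: $V\to0$.} Up to its endpoint, $\{u<\bar\beta(2r):y(u)>1\}$ is an interval $(0,v)$, and \eqref{eq:lower} gives $\sqrt m\int_0^vQ\ge c/2$ eventually. Let $M_s^\circ$ and $F^\circ$ be computed without the marks below $v$. The expected number of intervals with such marks that meet $[1:n+r-1]$ is at most $V+v\to0$, so $\Prob(F\ne F^\circ)\to0$. The reduced series has mixing coefficients at most $(\bar\beta(t)-v)_+$, and the quantile function of $g(M_0^\circ)$ is at most $Q(v+\cdot)$ on $(0,1-v)$. By \eqref{eq:rio},
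\[
\Var F^\circ\le4\Exp g(M_0)^2+8\int_v^1\lfloor T/r\rfloor Q^2\le o(1)+8V\to0.
\]
Together with \eqref{eq:conc}, this yields $\Exp F-\Exp F^\circ\to0$. On the other hand, the marks $u<v$ of intervals containing a given window have intensity between $1/4$ and $1/2$. The smallest of them has a density of at least $1/(4e)$ on $(0,v)$, and it is independent of $M_0^\circ$. Hence
\[
\Exp F-\Exp F^\circ\ge\frac{\sqrt m}{4e}\,\Prob(M_0^\circ>0)\int_0^vQ,
\]
which stays away from zero, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:second}]
Lemma~\ref{lem:cramer} gives $1-\Var(D_1)/2\le|\Exp e^{\ii D_1}|\le\rho+o(1)$ for some $\rho<1$. So $\sigma_\cbl^2$ stays away from zero, and so does $\sigma_\sbl^2$ by Proposition~\ref{prop:cum}(b).

\emph{Proof of \eqref{eq:ees}.} We apply Proposition~\ref{prop:edge} with $N'=\lfloor m/4\rfloor-1$ in place of $N$ and with $H=\min(r,\sqrt{N'})$. Split $[1:n]$ into consecutive intervals $J_0,\dots,J_{N'}$, where $|J_i|=4r$ for $i\ge1$ and $4r\le|J_0|<8r$. Let $\Fc_i$ be generated by the $X_t$ with $\min J_i-2r<t<\max J_i+r$. The stretches for $i$ and $i+2$ have distance at least $r$.

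Let $\bar\sigma^2=r^{-1}\sum_{|t|<2r}\Exp[Y_0Y_t]=\sigma_\sbl^2+O(\ell/r)$. Rescaling $h$, we may assume that $\bar\sigma=1$. Put $c_0=(N'/m)^{1/2}$, so that $4c_0^2=1+O(1/m)$, and define
\begin{gather*}
W_s=\frac{Y_s}r\Big(Y_s+2\sum_{\max(0,s-2r)<t<s}Y_t\Big),\\
A_i=\frac{c_0}r\sum_{s\in J_i}Y_s,\qquad
B_i=\frac{c_0^2}r\sum_{s\in J_i}(W_s-\Exp W_s),\qquad
R_i=\frac1r\sum_{s\in J_i}|Y_s|.
\end{gather*}
These variables have bounded fourth moments, since $p\ge8$. In the notation of the proposition, $S=\sqrt m\,\bar Y$ with $\bar Y=\hat\mu_n-\mu_n$. Since $\Exp W_s=1$ for $s\ge2r$, we also have $n^{-1}\sum_sW_s=1+U/\sqrt{N'}+O(1/m)$. With $n_s=\#\{t\in[1:n]:|t-s|<2r\}$,
\[
\hat\sigma_n^2=\frac1n\sum_sW_s-\frac{2\bar Y}{nr}\sum_sn_sY_s+\frac{\bar Y^2}{nr}\sum_sn_s.
\]
As $n_s=4r-1$ outside $J_0\cup J_{N'}$, assumption (iii) holds with $V=\hat\sigma_n^2$. Covariances of the $Y_s$ at lags of at least $2r$ are negligible, so $\Exp A_1^2+2\Exp A_1A_2=1+O(1/m)$, and (i) holds.

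We have $\chi=\Exp[B_2(A_1+A_2+A_3)]$ and, up to a negligible term, $\kappa=\sum_{j,l=1}^5\Exp[A_3A_jA_l]$. Expand both expressions into third moments of the $Y_s$. As in the proof of Proposition~\ref{prop:cum}, the triples that are not connected contribute $O(\ell/r)$. Connected triples span less than $2r$, so by stationarity they contribute $4c_0^3\kappa_\sbl$ to each expression. Therefore $\chi/\sqrt{N'}$ and $\kappa/\sqrt{N'}$ both equal $\lambda_\sbl/\sqrt m+O(\delta_n)$. Since $x^2/2-(x^2-1)/6=(2x^2+1)/6$, it remains to verify (ii).

For $i\ge1$, apply Lemma~\ref{lem:cramer}, shifted to $J_i$, to $e^{\ii uA_i}$, and use $|e^{\ii vB_i}-1|\le|vB_i|$. For $c$ small enough, $\eps\le|u|\le cr$ and $|v|\le c$, we obtain
\[
e^{\ii(uA_i+vB_i)}=\nu_i+\psi_i,\qquad|\psi_i|\le3,\qquad\Exp|\psi_i|\le\rho'<1,
\]
with $\Fc_i$-measurable terms, where $\nu_i$ satisfies \eqref{eq:null}. The observations excluded in \eqref{eq:null} are those at positions $r+1,\dots,2r$ of $J_i$, and they enter no $\Fc_j$ with $j\ne i$. Given a one-sided $w$, choose $j_0=\lceil C\log m\rceil$ odd indices $i$ in the half not carrying $w$. Replace their factors by $\psi_i$, one at a time. The total error is at most $12j_03^{j_0}\beta(\ell)$, which is negligible. The resulting expectation has modulus at most $\Exp\prod_i|\psi_i|\le(\rho')^{j_0}+j_03^{j_0}\beta(\ell)$. For large $C$, this proves (ii).

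\emph{Proof of \eqref{eq:eec}.} The $D_i$ have bounded eighth moments, and their mixing coefficient at lag two is negligible. By \eqref{eq:rio}, their first three sample moments are within $O_\Prob(m^{-1/2})$ of their expectations. Let $\hat s^2=N^{-1}\sum_i(D_i-\bar D)^2$. We apply Proposition~\ref{prop:edge} conditionally on $\Xc_n$, with $H=\min(r,\sqrt N)$, $A_0=B_0=0$, $R_i=0$ and
\[
A_i=(D_i^*-\bar D)/\hat s,\qquad B_i=A_i^2-1\quad(i\ge1),\qquad V=1+U/\sqrt N-S^2/N.
\]
Given $\eta>0$, there is $K$ such that (i) and (iii) hold with probability at least $1-\eta$ for large $n$. Let $\eps$ be the associated constant.

For each $u$, the empirical characteristic function $N^{-1}\sum_je^{\ii uD_j}$ has variance $O(1/m)$, uniformly, and its Lipschitz constant is $O_\Prob(1)$. Apply Chebyshev's inequality at the $O(\sqrt m)$ points of an arbitrarily fine fixed mesh. It follows that this function is within $o_\Prob(1)$ of $\Exp e^{\ii uD_1}$, uniformly in $|u|\le\sqrt m$. By Lemma~\ref{lem:cramer}, there are thus constants $c>0$ and $\rho'<1$ such that, with probability tending to one, $|\Exp[e^{\ii(uA_1+vB_1)}\mid\Xc_n]|\le\rho'$ for $\eps\le|u|\le cH$ and $|v|\le c$. Conditional independence gives (ii).

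The proposition applies along every sequence of samples taken from these events, so its bound is uniform on them. Finally, $\chi=\kappa$ is the sample skewness of the $D_i$, which equals $\lambda_\cbl/\sqrt k+O_\Prob(m^{-1/2})$. As $Nk=m+O(1)$, we obtain \eqref{eq:eec}.

Assertion \eqref{eq:second} now follows from Proposition~\ref{prop:cum}(b). For \eqref{eq:plain}, repeat both applications of Proposition~\ref{prop:edge} with $B_i=0$ and $V=1$. The two laws are within $O_\Prob(m^{-1/2})$ of centered normal laws with variances $\bar\sigma^2$ and $\sigma_\cbl^2$, and these variances differ by $O(\eps_n^{1-2/p})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Measure lengths in units of $r$. The expected product of the values of $h_n$ over several windows is $e^{-\tau z}$, where $z$ is the length of their union. Put $g(x)=e^{\tau(1-x)_+}-1$. All limits below are limits of Riemann sums.

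(a) The covariance at lag $x$ is $e^{-2\tau}g(x)$ on the line and $e^{-2\tau}\{g(x)+g(k-x)+g(x)g(k-x)\}$ on the circle. Hence
\[
\sigma_\cbl^2-\sigma_\sbl^2\to e^{-2\tau}\int_0^{k_0}g(x)g(k_0-x)\diff x>0.
\]
The $D_i$ are bounded and i.i.d., so the bootstrap law is asymptotically $\Nc(0,\sigma_\cbl^2)$. The law of $\bar\Gb_n^{[\sbl]}h$, which does not depend on $k$, is asymptotically $\Nc(0,\sigma_\sbl^2)$ by Theorem~\ref{theo:clt}.

(b) Let $\Gamma(x,y)$ be the third central moment for three windows on the line with successive gaps $x$ and $y$. It vanishes unless $x,y<1$, and it equals $e^{-3\tau}g(x)g(y)$ if $x+y\ge1$. We claim that the moment for circular gaps with $x+y+z=k$ is
\[
\Gamma(x,y)+\Gamma(y,z)+\Gamma(z,x)+e^{-3\tau}g(x)g(y)g(z).
\]
If a gap is at least $1$, this follows by cutting the circle there. Otherwise the pairwise overlaps are $1-x$, $1-y$ and $1-z$, and there is no triple overlap because $k\ge2$. The moment is then
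\[
e^{-3\tau}\big[\{1+g(x)\}\{1+g(y)\}\{1+g(z)\}-1-g(x)-g(y)-g(z)\big],
\]
which proves the claim. There are six orderings on the line and two cyclic orderings, whence
\[
\kappa_\cbl-\kappa_\sbl\to2e^{-3\tau}\iint_{x,y\ge0,\ x+y\le k_0}g(x)g(y)g(k_0-x-y)\diff x\diff y.
\]
The limit is positive for $k_0<3$. As $\sigma_\cbl=\sigma_\sbl$ converges, \eqref{eq:ees} and \eqref{eq:eec} with $\ell=1$ give the assertion.

(c) As functions of $\tau$, the quantities $\sigma_\sbl^2$ and $\kappa_\sbl$ are entire and converge locally uniformly, hence together with their derivatives. The limits behave like $\tau$ and $-\tau$ as $\tau\downarrow0$. So there is $\tau_0>0$ at which the limits of both $\sigma_\sbl$ and $\lambda_\sbl$ have a nonzero derivative. Since $r\ge\sqrt m$, the remainder in \eqref{eq:ees} is $O(1/m)$. The bound holds along all sequences $\tau_n$ in a compact neighborhood of $\tau_0$, and is therefore uniform on that neighborhood. For $A$ large enough and all large $n$, the two values of $\Prob_\tau(T_n\le0)$ thus differ by more than $2/m$.

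The $\chi^2$-divergence between the two laws of $X_1$ is $O(A^2/n)$. Hence the divergence between the two laws of $\Xc_n$ is bounded, and their total variation distance stays away from one. An estimator violating the assertion would yield a test whose two error probabilities tend to zero along a subsequence, which is impossible. For $\bar\Gb_n^{[\sbl]}h$, argue in the same way with $\Prob_\tau(\bar\Gb_n^{[\sbl]}h\le1)=\Phi(1/\sigma_\sbl)+O(m^{-1/2})$, obtained in the proof of \eqref{eq:plain}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Trimming and a central limit theorem}

\begin{lemma}[Trimming]\label{lem:trim}
Assume Condition~\ref{cond:mix} and fix $c>0$. Uniformly over intervals $I$ and $W$ with $|I|\le\ell$ and $|W|\ge cr$, we have $\Prob(M(I)\not\le M(W))=o(1)$. If $\beta(\ell)$ is negligible, this probability is $O(\ell/r+1/m)$.
\end{lemma}

\begin{proof}
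We may take $d=1$ and $|I|=\ell$. For $2\le K\le cr/(2\ell)-3$, the interval $W$ contains $K$ translates of $I$ at distance at least $\ell$ from $I$ and from each other. Let $\eta=(\log K)/K$, and choose $x$ with $\Prob(M(I)>x)\le\eta\le\Prob(M(I)\ge x)$. If $M(I)>M(W)$, then either $M(I)>x$ or all $K$ translated maxima are below $x$. The probability is thus at most $\eta+(1-\eta)^K+K\alpha(\ell)$; let $K\to\infty$ slowly. By comparison with independent copies, it is also at most $1/(K+1)+K\beta(\ell)$; choose $K\asymp\min(r/\ell,m)$.
\end{proof}

\begin{lemma}\label{lem:clt}
Assume Conditions~\ref{cond:mix}--\ref{cond:rate} and fix $K$. For each $n$, let $(\Xi_i)_{i\in\Z}$ be a stationary sequence of random measures on $\R^d$ with $\Xi_i(\R^d)\le K$ and $\Exp\Xi_i\le K\bar P_n$. Suppose that its strong mixing coefficient at lag $j+1$ is at most $\alpha(jr)$ for $j\ge1$. Let $|f_n|\le1+\|h_n\|$ and $\xi_i=\Xi_if_n-\Exp\Xi_if_n$.
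\begin{enumerate}
\item[(a)] There are centered, jointly stationary sequences with $\xi_i=\xi_i'+\xi_i''$ and
\[
\sqrt m\Exp|\xi_0''|+\Exp(\xi_0'')^2+\sum_{j\ge2}|\Exp\xi_0'\xi_j'|\to0.
\]
In particular, uniformly over finite sets $\mathcal I\subset\Z$,
\begin{equation}\label{eq:l1}
\Exp\Big|\sum_{i\in\mathcal I}\xi_i\Big|\le\big[|\mathcal I|\{3\Exp\xi_0^2+o(1)\}\big]^{1/2}+o(|\mathcal I|/\sqrt m).
\end{equation}
\item[(b)] If $\Exp\xi_0^2+2\Exp\xi_0\xi_1\to s^2$, then $(m')^{-1/2}\sum_{i=1}^{m'}\xi_i\weak\Nc(0,s^2)$ for all integers $m'\to\infty$ with $m'\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ from $Q$, $\varrho$ and $f$. Let $Q_f$ be the quantile function of $|f|$ under $\bar P_n$. Jensen's inequality and the identity $\int_0^xQ_U^2=\inf_{c\ge0}\{cx+\Exp(U^2-c)_+\}$ show that $\int_0^xQ_{\Xi_0f}^2\le K^2\int_0^xQ_f^2$. By \eqref{eq:rio},
\begin{equation}\label{eq:cov}
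|\Cov(\Xi_0f,\Xi_{j+1}f)|\le4K^2\int_0^{\alpha(jr)}Q_f^2,\qquad j\ge1.
\end{equation}

(a) The function $R=(\varrho+1)Q$ is nonincreasing and right-continuous. Let $v=\inf\{u\ge1/m:R(u)\le\sqrt m\}$. Then $v\to0$ and $R(v)\le\sqrt m$. On $[1/m,v)$ we have $\sqrt m\,Q\le Q^2+\min(\varrho Q^2,\sqrt m\,Q)$, and on $[v,1)$ we have $\varrho Q^2\le\sqrt m\,Q$. Also $\sqrt m\int_0^{1/m}Q\le(\int_0^{1/m}Q^2)^{1/2}$. Consequently,
\begin{equation}\label{eq:v}
\{\varrho(v)+1\}vQ^2(v)\le\sqrt m\,vQ(v)\le\sqrt m\int_0^vQ\to0,\qquad\int_v^1\varrho Q^2\le\iota_n\to0.
\end{equation}
Define $\bar\xi_i$ like $\xi_i$, with $f\one\{1+\|h\|\le Q(v)\}$ in place of $f$. Then $\Exp|\xi_0-\bar\xi_0|^j\lesssim\int_0^vQ^j$ for $j=1,2$. Let $g=\varrho(v)+2$ and $C_i=\Exp[\bar\xi_i\mid\Xi_j,\,j\le i-g]$. We have $|C_i|\lesssim Q(v)$. The mixing coefficient at lag $g$ is at most $v$, so $\Exp|C_i|=\Cov(\bar\xi_i,\operatorname{sgn}C_i)\lesssim vQ(v)$.

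Put $\xi_i'=\bar\xi_i-C_i$. The assertions on $\xi_0''$ follow from \eqref{eq:v}. Moreover, $\Exp\xi_0'\xi_j'=0$ for $j\ge g$, and \eqref{eq:cov} gives
\[
\sum_{j=2}^{g-1}|\Exp\xi_0'\xi_j'|\lesssim\sum_{j=1}^{\varrho(v)}\Big\{vQ^2(v)+\int_0^{\alpha(jr)}Q^2(u\vee v)\diff u\Big\}\le2\varrho(v)vQ^2(v)+\int_v^1\varrho Q^2\to0.
\]

(b) Condition~\ref{cond:rate} persists when $m$ is decreased, so we may take $m'=m$. By uniform integrability and \eqref{eq:l1}, applied to $f\one(|f|>C)$ with large $C$, we may assume that $f$ is uniformly bounded. Since $Q\ge1$, we have $\sum_{j\le\sqrt m}\alpha(jr)\le\iota_n$. Choose $\delta\to0$ with $\iota_n/\delta^3\to0$ and $\delta^2\sqrt m\to\infty$. Split $[1:m]$ into alternating big and small blocks of lengths $a=\lceil\delta\sqrt m\rceil$ and $b=\lceil\delta^2\sqrt m\rceil$.

The small blocks and the incomplete last block contribute $o_\Prob(1)$, by \eqref{eq:l1}. Replacing the big blocks by independent copies changes the characteristic function by $O(m\alpha(br)/a)=O(\iota_n/\delta^3)$. Each big block sum is bounded by $O(a)=o(\sqrt m)$, and its variance is $a\{s^2+o(1)\}$ by \eqref{eq:cov}. Lindeberg's theorem applies.
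\end{proof}

\subsection{A Cram\'er-type bound for sliding and circular sums}

\begin{lemma}\label{lem:cramer}
Assume Condition~\ref{cond:second}, and let $D$ be either $D_1$ or $r^{-1}\sum_{s=1}^{4r}h(M_s^{[\sbl]})$. There is $c>0$ and, for every $\eps>0$, there is $\rho<1$ such that the following holds for large $n$ and $\eps\le|u|\le cr$. We can write $e^{\ii uD}=\nu+\psi$, where $\nu$ and $\psi$ are functions of the observations entering $D$, with $|\nu|\le2$, $\Exp|\psi|\le\rho$ and
\begin{equation}\label{eq:null}
|\Exp[F\nu]|\le12\beta(\ell)
\end{equation}
for every function $F$ of $(X_t:t\notin[r+1:2r])$ with $|F|\le1$. In particular, $|\Exp e^{\ii uD}|\le\rho+o(1)$.
\end{lemma}

\begin{proof}
Let $J\ge9$ be a large fixed integer and $b=\lfloor r/J\rfloor$, so that $Jb\le r<(J+1)b$ eventually. Let $Z=[r+1:r+3b]$. For $0\le a<3b$, let $\mathsf R_a$ shift the observations in $Z$ cyclically by $a$ places to the right. Write $\varphi(X)=e^{\ii uD}$.

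\emph{Step 1: the decomposition.} Split $Z$ into its first $a$ and its last $3b-a$ positions. Let $\mathsf D_a$ delete the first and the last $\ell$ entries of both pieces, and put
\[
\nu=\frac1{3b}\sum_{a=0}^{3b-1}\{\varphi(\mathsf D_aX)-\varphi(\mathsf D_a\mathsf R_aX)\},\qquad\psi=\varphi(X)-\nu.
\]
Each of $\mathsf D_aX$ and $\mathsf D_a\mathsf R_aX$ consists of the past of $Z$, two stretches from $Z$ and the future of $Z$, taken at mutual distance at least $\ell$. By stationarity, both laws are within $3\beta(\ell)$ of the same product law. This gives \eqref{eq:null}.

A window meeting $Z$ contains the $\lfloor r/3\rfloor$ positions before $Z$ or the $\lfloor r/3\rfloor$ positions after it. By Lemma~\ref{lem:trim}, the deleted observations are dominated by the maxima over both of these flanks with probability $1-o(1)$, and then the deletion has no effect. Hence, uniformly in $u$,
\begin{equation}\label{eq:psi}
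\Exp|\psi|\le\Exp\Big|\frac1{3b}\sum_{a=0}^{3b-1}\varphi(\mathsf R_aX)\Big|+o(1).
\end{equation}

\emph{Step 2: an event on which $D$ is linear in the shift.} Let $V$ be the maximum over the middle third of $Z$. Let $V_-$ and $V_+$ be the maxima over the $(J-4)b$ positions immediately before and after $Z$, which we call the cores. They lie in $[1:2r]$. Let $\mathcal B$ consist of the two outer thirds of $Z$ and of the $5b$ positions beyond each core, the latter taken modulo $L$ if $D=D_1$. Since $L\ge2r$, the set $\mathcal B$ is disjoint from the cores and the middle third. It is a union of at most $14$ intervals of length at most $b$. Put $\Delta=h(V_+\vee V)-h(V_+)$ and
\[
\mathcal E=\{V\le V_-,\ M(\mathcal B)\le V_-\wedge V_+\}.
\]
Consider $\mathsf R_aX$ on $\mathcal E$, for $0\le a<b$. Windows that contain $Z$ or miss it are not affected by the shift. Windows ending in $Z$ have maximum $V_-$. Of the windows starting in $Z$, the first $b+a+1$ have maximum $V_+\vee V$, the next $b-1$ have maxima not depending on $a$, and the last $b-a$ have maximum $V_+$. Therefore
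\begin{equation}\label{eq:linear}
D(\mathsf R_aX)=D(X)+a\Delta/r\qquad\text{on }\mathcal E,\quad0\le a<b.
\end{equation}

\emph{Step 3: there are $\eta,K>0$ with $\Prob(\mathcal E,\ \eta<|\Delta|\le K)\ge\eta$ for large $n$.} By Lemma~\ref{lem:trim}, removing $\ell$ positions at both ends of an interval of length $b$ changes its maximum with probability $o(1)$. Up to $o(1)$ in total variation, the maxima over boundedly many disjoint intervals of length $b$ are thus independent copies of $V$, which are also independent of the maximum over one further disjoint interval. We compute under these product laws. In particular, $V_-$ and $V_+$ are maxima of $G=J-4$ copies of $V$ each.

By the Paley--Zygmund inequality, there is $\eta_0>0$ such that two independent copies of $h(M_0^{[\sbl]})$ differ by more than $\eta_0$ with probability at least $\eta_0$. The law of $V_+\vee V$ is within $4d/(J-2)+o(1)$ of $P_r$. For large $J$, two independent copies of $h(V_+\vee V)$ therefore differ by more than $\eta_0$ with probability at least $\eta_0/2$. Pass from one copy to the other by alternately removing one of its $G+1$ constituents and adding a new one. There are at most $2J$ increments, each distributed as $\pm\Delta$. Hence
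\[
\Prob\{|\Delta|>\eta_0/(2J)\}\ge\eta_0/(4J).
\]
Let $\bar F_j(x)=\Prob(V^{(j)}\ge x)$ for the $j$th coordinate, and let $y=\eta_0/(8dJ)$. With probability at least $1-dy$, we have $\bar F_j(V^{(j)})>y$ for all $j$. Given such a $V$, split the constituents of $V_-$ into $d$ groups, one for each coordinate. This shows that $V_-\ge V$ has conditional probability at least $\{1-(1-y)^{\lfloor G/d\rfloor}\}^d\ge c_1$, where $c_1>0$ does not depend on the large number $J$. Thus
\begin{equation}\label{eq:gain}
\Prob\{|\Delta|>\eta_0/(2J),\ V\le V_-\}\ge c_1\eta_0/(8J).
\end{equation}
On this event $V\not\le V_+$. Let $\pi(x)=\Prob(V\not\le x)$. For each of the intervals $I$ making up $\mathcal B$,
\[
\Prob\{V\not\le V_+,\ M(I)\not\le V_\pm\}\le\Exp[\pi(V_+)\pi(V_\pm)]\le\Exp\pi(V_+)^2\le2d^2/G^2.
\]
The last step uses that two given variables among $G+2$ real i.i.d.\ ones strictly exceed all others with probability at most $2/G^2$. We now fix $J$ so large that these $28$ exceptional events remove at most half of the bound in \eqref{eq:gain}. Finally, by Step~2 with $a=0$, on $\mathcal E$ the variable $|\Delta|$ is at most $b^{-1}$ times the sum of $|h|$ over the windows starting in $Z$. This quantity has bounded expectation, so Markov's inequality provides $K$.

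\emph{Step 4.} Let $c=1/K$ and $\theta=u\Delta/r$. On the event of Step~3 we have $|\theta|\le1$ and $b|\theta|\ge\eps\eta/(J+1)$. By \eqref{eq:linear}, the average of $\varphi(\mathsf R_aX)$ over $0\le a<b$ has modulus $|\sin(b\theta/2)/\{b\sin(\theta/2)\}|$. For large $b$, this is at most $1-c_2$, where $c_2>0$ depends only on the lower bound for $b|\theta|$. Now \eqref{eq:psi} gives $\Exp|\psi|\le1-c_2\eta/3+o(1)$.
\end{proof}

\subsection{An Edgeworth expansion for studentized sums}

In this subsection, $N\to\infty$ is an arbitrary sequence of integers, and negligibility refers to powers of $N$. For each $N$, let $\Fc_0,\dots,\Fc_N$ be sigma-fields, let $A_i,B_i,R_i$ be real and $\Fc_i$-measurable, and put $S=N^{-1/2}\sum_{i=0}^NA_i$ and $U=N^{-1/2}\sum_{i=0}^NB_i$. A variable $w$ with $|w|\le1$ is \emph{one-sided} if it is measurable with respect to $\bigvee_{i\le N/2}\Fc_i$ or to $\bigvee_{i>N/2}\Fc_i$. Let
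\[
\chi=\Exp[A_1B_1+A_1B_2+A_2B_1],\qquad
\kappa=\Exp[A_1^3+3A_1^2A_2+3A_1A_2^2+6A_1A_2A_3].
\]

\begin{proposition}\label{prop:edge}
For every $K\ge1$ there is $\eps>0$ with the following property. Let $H\to\infty$ with $H\le\sqrt N$, and suppose that:
\begin{enumerate}
\item[(i)] All $A_i,B_i,R_i$ have fourth moments at most $K$, the $A_i,B_i$ are centered, $(A_i,B_i)_{i=1}^N$ is stationary, and $\Exp A_1^2+2\Exp A_1A_2=1+O(1/N)$. The absolute regularity coefficient between $\bigvee_{j\le i}\Fc_j$ and $\bigvee_{j\ge i+2}\Fc_j$ is negligible, uniformly in $i$.
\item[(ii)] For some $c>0$, we have $\Exp[we^{\ii\sqrt N(uS+vU)}]=O(N^{-3})$, uniformly over $\eps\le|u|\le cH$, $|v|\le c$ and one-sided $w$.
\item[(iii)] $T=S/\sqrt V$ whenever $V>0$, where $|V-1-U/\sqrt N|\le K(1+S^2+R_0^2+R_N^2)/N$.
\end{enumerate}
Then
\[
\sup_x\Big|\Prob(T\le x)-\Phi(x)-\frac{\phi(x)}{\sqrt N}\Big\{\frac{\chi x^2}2-\frac{\kappa(x^2-1)}6\Big\}\Big|=O\Big(\frac1{H\sqrt N}\Big).
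\]
\end{proposition}

\begin{proof}
\emph{Step 1: linearization.} Split $S=S_-+S_+$ and $U=U_-+U_+$ according to $i\le N/2$ and $i>N/2$. Put
\[
\Lambda_-=1+S_-^2+U_-^2+R_0^2,\qquad\Lambda_+=1+S_+^2+U_+^2+R_N^2,\qquad\Lambda=\Lambda_-+\Lambda_+.
\]
The terms with indices of equal parity are independent up to a negligible error in total variation. Hence $\Exp\min(\Lambda_\pm^2,N)=O(1)$, and $\Omega_0=\{\Lambda\le\sqrt N\}$ has probability $1-O(1/N)$. On $\Omega_0$ we have $\sqrt V=1+U/(2\sqrt N)+O(\Lambda/N)$ and $|T|\le3N^{1/4}$. It thus suffices to consider $|x|\le3N^{1/4}$, and all bounds below are uniform in such $x$. Put
\[
\theta=-\frac x{2\sqrt N},\qquad\xi_i=A_i+\theta B_i,\qquad S_x=S+\theta U,\qquad\omega=\frac{cH\sqrt N}{1+|x|}.
\]
For a constant $C_0\ge1$, we have on $\Omega_0$
\begin{equation}\label{eq:lin}
T\le x\iff S_x\le x+\zeta,\qquad\text{where }|\zeta|\le C_0\Lambda/\omega.
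\end{equation}
Let $s^2=\Exp\xi_1^2+2\Exp\xi_1\xi_2=1+2\theta\chi+O(\theta^2+1/N)$. Define $\kappa_\theta=\kappa+O(|\theta|)$ like $\kappa$, with $\xi_i$ in place of $A_i$.

\emph{Step 2: low frequencies.} We claim that, for $1/N\le|t|\le\eps\sqrt N$ and one-sided $w$,
\begin{align}
\Exp e^{\ii tS_x}&=e^{-s^2t^2/2}\Big\{1+\frac{\kappa_\theta(\ii t)^3}{6\sqrt N}\Big\}+O\Big(\frac{t^2+t^6}Ne^{-t^2/8}+N^{-3}\Big),\label{eq:cf1}\\
|\Exp[we^{\ii tS_x}]|&\lesssim\Exp|w|\,e^{-t^2/10}+N^{-3}.\label{eq:cf2}
\end{align}
Let $u=t/\sqrt N$; negligible terms are then $O(u^4)$. For $g\in\{0,\lfloor N/2\rfloor\}$, let $w'$ be measurable with respect to $\bigvee_{i\le g}\Fc_i$, with $|w'|\le1$. Put $Z_j=e^{\ii u\xi_{g+j}}-1$, $P_j=\prod_{i=1}^j(1+Z_i)$ and $f_j=\Exp[w'P_j]$. Let $l_0=\lceil6\log N\rceil$. The Cauchy--Schwarz inequality, applied to the odd and the even factors, shows that $\Exp|Z_1\cdots Z_l|\le(2K|u|)^l$ for $l\le l_0$, up to a negligible term. We require $2K\eps\le1/100$. For $l'\le j$, we have the identity
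\begin{equation}\label{eq:tele}
P_j=\sum_{l=0}^{l'-1}P_{j-l-1}Z_{j-l+1}\cdots Z_j+P_{j-l'}Z_{j-l'+1}\cdots Z_j.
\end{equation}
In the $l$th term of the sum the index $j-l$ is missing, so the expectation factorizes up to a negligible error. With $l'=\min(j,l_0)$, we obtain
\[
f_j=\sum_{l<\min(j,l_0)}a_lf_{j-l-1}+b_j+e_j,\qquad e_j=O(N^{-6}).
\]
Here $a_l=\Exp[Z_1\cdots Z_l]$, $b_j=\Exp[w'Z_1\cdots Z_j]$ for $j<l_0$, and $b_j=0$ otherwise. Let $a(z)=\sum_{l<l_0}a_lz^l$, $b(z)=\sum_jb_jz^j$ and $e(z)=\sum_je_jz^j$. For $j\le N-g$, the number $f_j$ is the $j$th Taylor coefficient of $\{b(z)+e(z)\}/\{1-za(z)\}$.

On $|z|\le2$ we have $|za(z)-z|<1/10$. Bounding $|Z_1|$ by $2$, we also have $|b(z)|\lesssim\Exp|w'|$ there, up to a negligible term. By Rouch\'e's theorem, $1-za(z)$ has exactly one zero $z_0$ in this disc, and $|z_0-1|<1/10$. Taylor's formula gives, up to $O(u^4)$,
\begin{gather*}
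a_1=\tfrac12(\ii u)^2\Exp\xi_1^2+\tfrac16(\ii u)^3\Exp\xi_1^3,\qquad a_3=(\ii u)^3\Exp\xi_1\xi_2\xi_3,\\
a_2=(\ii u)^2\Exp\xi_1\xi_2+\tfrac12(\ii u)^3\Exp[\xi_1^2\xi_2+\xi_1\xi_2^2],
\end{gather*}
while $\sum_{4\le l<l_0}2^l|a_l|=O(u^4)$. Thus $z_0=1+O(u^2)$ and $a'(z)=O(u^2)$ for $|z|\le3/2$, so that
\[
1/z_0=a(z_0)=a(1)+O(u^4)=\exp\{-s^2u^2/2+\kappa_\theta(\ii u)^3/6+O(u^4)\}.
\]
For $\eps$ small in terms of $K$, this gives $|1/z_0|\le e^{-u^2/4}$. By the residue theorem on $|z|=2$, the Taylor coefficients of $1/\{1-za(z)\}$ are bounded, and
\begin{equation}\label{eq:fj}
f_j=\frac{b(z_0)z_0^{-j-1}}{a(z_0)+z_0a'(z_0)}+O(2^{-j}\Exp|w'|+N^{-5}).
\end{equation}

For $g=0$ and $w'=e^{\ii u\xi_0}$, we have $b(z_0)=1+O(u^2)$. So $f_N=\{1+O(u^2)\}z_0^{-N}+O(N^{-5})$, and \eqref{eq:cf1} follows by expanding the exponential. If $w$ belongs to the left half, \eqref{eq:cf2} follows from \eqref{eq:fj} with $g=\lfloor N/2\rfloor$ and $w'=w\prod_{i\le g}e^{\ii u\xi_i}$. If $w$ belongs to the right half, reverse time. After $j=\lfloor N/2\rfloor$ steps, the additional factor $e^{\ii u\xi_0}$ remains. Multiplying \eqref{eq:tele} by this factor and factorizing as before bounds the expectation by $\sum_{l<l_0}100^{-l}|f_{j-l-1}|+O(N^{-6})$. This again gives \eqref{eq:cf2}.

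\emph{Step 3: weighted concentration.} The bound \eqref{eq:cf2} is trivial for $|t|<1/N$. For $\eps\sqrt N\le|t|\le\omega$, assumption (ii) applies with $v=u\theta$. Choosing $w=\min(\Lambda_\pm^2,N)/N$, we obtain
\[
\int_{-\omega}^\omega\big|\Exp[\min(\Lambda_\pm^2,N)e^{\ii tS_x}]\big|\diff t=O(1).
\]
Esseen's concentration inequality \citep[Chapter~1]{Pet95} states that a finite measure $\mu$ gives mass at most $C\omega^{-1}\int_{-\omega}^\omega|\hat\mu|$ to any interval of length $1/\omega$. Hence
\begin{equation}\label{eq:wc}
\Exp\big[\Lambda^2\one(\Omega_0,\ |S_x-x|\le y/\omega)\big]\lesssim y/\omega,\qquad y\ge1.
\end{equation}
We deduce that, for all $y\ge0$,
\begin{equation}\label{eq:band}
\Prob\{\Omega_0,\ |S_x-x|\le(C_0\Lambda+y)/\omega\}\lesssim\frac{1+y}{H\sqrt N}.
\end{equation}
This is trivial for $y>cH\sqrt N/4$. Otherwise, since $H\to\infty$, the event implies $|S_x-x|\le(1+|x|)/2$. As $|S_x|\lesssim\sqrt\Lambda$, it then implies $\Lambda\gtrsim(1+|x|)^2$. By \eqref{eq:wc}, the part of the event on which $2^j\le\Lambda<2^{j+1}$ has probability $O(4^{-j}(2^j+y)/\omega)$. Summation over $2^j\gtrsim(1+|x|)^2$ gives \eqref{eq:band}.

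\emph{Step 4: inversion.} Let $\eta$ be an independent symmetric variable with finite variance whose characteristic function vanishes outside $[-1,1]$. By \eqref{eq:lin} and \eqref{eq:band} with $y=|\eta|$,
\[
\Prob(T\le x)=\Prob(S_x+\eta/\omega\le x)+O\big(1/(H\sqrt N)\big).
\]
The main term in \eqref{eq:cf1} is the Fourier--Stieltjes transform $\hat\Psi$ of
\[
\Psi(y)=\Phi(y/s)-\frac{\kappa_\theta}{6s^3\sqrt N}\{(y/s)^2-1\}\phi(y/s).
\]
By Fourier inversion,
\[
|\Prob(S_x+\eta/\omega\le x)-\Exp\Psi(x-\eta/\omega)|\le\int_{-\omega}^\omega\frac{|\Exp e^{\ii tS_x}-\hat\Psi(t)|}{|t|}\diff t=O(1/N).
\]
Here we used $\Exp|S_x|=O(1)$ for $|t|<1/N$, \eqref{eq:cf1} for $1/N\le|t|\le\eps\sqrt N$, and (ii) for larger $|t|$. By the symmetry of $\eta$ and since $|x|\le3N^{1/4}$, we have $\Exp\Psi(x-\eta/\omega)-\Psi(x)=O(\omega^{-2})=O(1/(H\sqrt N))$. Finally, $s\to1$ and $1/s=1+\chi x/(2\sqrt N)+O((1+x^2)/N)$. By Taylor's formula and the decay of $\phi$, the value $\Psi(x)$ equals the asserted expansion up to $O(1/N)$.
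\end{proof}

\begin{thebibliography}{99}\small

\bibitem[B\"ucher and Segers(2018)]{BucSeg18}
B\"ucher, A. and Segers, J. (2018). Inference for heavy tailed stationary time series based on sliding blocks. \emph{Electron. J. Stat.} 12, 1098--1125.

\bibitem[B\"ucher and Staud(2024)]{BucSta24}
B\"ucher, A. and Staud, T. (2024). Bootstrapping estimators based on the block maxima method. arXiv:2409.05529.

\bibitem[B\"ucher and Zanger(2023)]{BucZan23}
B\"ucher, A. and Zanger, L. (2023). On the disjoint and sliding block maxima method for piecewise stationary time series. \emph{Ann. Statist.} 51, 573--598.

\bibitem[de~Haan and Zhou(2024)]{DehZho24}
de Haan, L. and Zhou, C. (2024). Bootstrapping extreme value estimators. \emph{J. Amer. Statist. Assoc.} 119, 382--393.

\bibitem[Doukhan(1994)]{Dou94}
Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Springer.

\bibitem[Doukhan et~al.(1994)]{DouMasRio94}
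Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 63--82.

\bibitem[G\"otze and Hipp(1983)]{GotHip83}
G\"otze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64, 211--239.

\bibitem[G\"otze and K\"unsch(1996)]{GotKun96}
G\"otze, F. and K\"unsch, H.~R. (1996). Second-order correctness of the blockwise bootstrap for stationary observations. \emph{Ann. Statist.} 24, 1914--1933.

\bibitem[Hall(1992)]{Hal92}
Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.

\bibitem[Heinrich(1982)]{Hei82}
Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 60, 501--515.

\bibitem[Jirak and Wu(2026)]{JirWu26}
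Jirak, M. and Wu, W.~B. (2026). Uniform and nonuniform Berry--Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.

\bibitem[Jirak et~al.(2020)]{JirWuZha21}
Jirak, M., Wu, W.~B. and Zhao, O. (2020). Sharp connections between Berry--Esseen characteristics and Edgeworth expansions for stationary processes. arXiv:2007.05717.

\bibitem[Lahiri(2010)]{Lah10}
Lahiri, S.~N. (2010). Edgeworth expansions for studentized statistics under weak dependence. \emph{Ann. Statist.} 38, 388--434.

\bibitem[Last and Penrose(2017)]{LasPen17}
Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Petrov(1995)]{Pet95}
Petrov, V.~V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.

\bibitem[Rio(1993)]{Rio93}
Rio, E. (1993). Covariance inequalities for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29, 587--597.

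\bibitem[Rio(1995)]{Rio95}
Rio, E. (1995). About the Lindeberg method for strongly mixing sequences. \emph{ESAIM Probab. Statist.} 1, 35--61.

\bibitem[Singh(1981)]{Sin81}
Singh, K. (1981). On the asymptotic accuracy of Efron's bootstrap. \emph{Ann. Statist.} 9, 1187--1195.

\bibitem[Zou et~al.(2021)]{ZouVolBuc21}
Zou, N., Volgushev, S. and B\"ucher, A. (2021). Multiple block sizes and overlapping blocks for multivariate time series extremes. \emph{Ann. Statist.} 49, 295--320.

\end{thebibliography}
\end{document}
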